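\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Toeplitz quantization of K\"ahler-Poisson manifolds]
{Toeplitz quantization of K\"ahler-Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every relatively compact leaf of a K\"ahler-Poisson manifold with a positive definite metric admits a complete K\"ahler metric. On prequantizable leaves of this kind, Toeplitz operators satisfy the correspondence principle uniformly, however the Poisson tensor degenerates. If the tensor is semipositive, the leaves have uniformly bounded geometry and the standard star product with separation of variables describes Toeplitz products to all orders. A domain in a Stein manifold is a positive leaf if and only if it is Stein, and the tensor can then be chosen so that the star product has a smooth extension.
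\end{abstract}

\maketitle

\section{Introduction}

A star product on a manifold $M$ is an associative deformation
\[
 f\ast h = fh+\nu C_1(f,h)+\nu^2C_2(f,h)+\ldots
\]
of the algebra of smooth functions, with bidifferential operators $C_r$ and with unit $1$ (see \cite{BFFLS}). On a complex manifold it has separation of variables if each $C_r$ contains only antiholomorphic derivatives of $f$ and only holomorphic derivatives of $h$. Then
\[
 C_1(f,h)=g^{lk}\,\bp_l f\,\p_k h ,
\]
and $i\{f,h\}=C_1(f,h)-C_1(h,f)$ defines a Poisson bracket of type $(1,1)$. A real Poisson tensor of this type is called a K\"ahler-Poisson tensor. Its matrix $g^{lk}$ is Hermitian, and the Jacobi identity is equivalent to
\begin{equation}\label{E:jacobi}
 g^{qp}\,\bp_q g^{lk}=g^{qk}\,\bp_q g^{lp}.
\end{equation}
Its symplectic leaves are immersed complex submanifolds with pseudo-K\"ahler forms $\omega$. We call a leaf \emph{positive} if its metric is positive definite. We call the tensor \emph{semipositive} if $g^{lk}$ is positive semidefinite everywhere.

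Every leaf carries the standard star product with separation of variables (see \cite{BW}, \cite{K1}). If $\omega=i\p\bp\Phi$ locally, right multiplication by $\bp_l\Phi$ in this product is the operator $\bp_l\Phi+\nu\bp_l$. Karabegov \cite{K3} asked when the standard star product on an open leaf extends smoothly across the locus where the tensor degenerates. He gave a criterion and applied it to Levi-nondegenerate hypersurfaces and to Grassmannians. The hypersurface case had been studied in \cite{E}, \cite{LTW}, and \cite{K2}.

These star products originate in Berezin's quantization by operators on spaces of holomorphic sections. Asymptotic product formulas for Toeplitz operators are known on compact K\"ahler manifolds \cite{BMS}, \cite{S}, \cite{KS}, on Cartan domains \cite{BLU}, and on strictly pseudoconvex domains \cite{E}. On other noncompact manifolds they have been obtained under hypotheses such as completeness together with bounded geometry or a spectral gap (see \cite{KMM}, \cite{ILMM}). A general leaf may be incomplete and have unbounded curvature, and it may accumulate on leaves of other dimensions.

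In this paper we construct the Toeplitz quantization of positive leaves with no assumption on the way the tensor degenerates. The results are as follows.

First, we determine which domains occur. An open positive leaf is always locally pseudoconvex. Conversely, every Stein domain, whatever its boundary, is a positive leaf whose standard star product extends smoothly (Theorem~\ref{T:levi}).

Second, every relatively compact positive leaf, open or not, admits a complete K\"ahler metric (Theorem~\ref{T:complete}). If the leaf is prequantizable, its Toeplitz operators $T_m(f)$ satisfy $\|T_m(f)\|\to\sup|f|$ and
\[
 T_m(f)T_m(h)=T_m(fh)-m^{-1}T_m\bigl(C_1(h,f)\bigr)+O(m^{-2})
\]
for all $f,h\in C^\infty(M)$. The remainder is estimated in operator norm, with one constant for all positive leaves in a given compact set (Theorem~\ref{T:main}).

Third, the leaves of a semipositive tensor on a compact manifold have uniformly bounded geometry (Theorem~\ref{T:bounded}). For them the expansion holds to all orders (Theorem~\ref{T:all}).

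Several of the tools are borrowed. The computation in Lemma~\ref{L:psh} is a relative of the second order estimate of Aubin and Yau \cite{Y}. Remainder estimates with few derivatives of the symbols were obtained on compact manifolds in \cite{CP}. The proof of Theorem~\ref{T:bounded} combines Weinstein's splitting \cite{W} with the rescaling method of Fefferman and Phong \cite{FP}. On a single manifold of bounded geometry, expansions like that of Theorem~\ref{T:all} are known \cite{KMM}. We give a short proof which provides the uniformity and identifies the coefficients.

We do not address the existence of a smooth star product with separation of variables on an arbitrary K\"ahler-Poisson manifold. The coefficients in Theorem~\ref{T:all} are in general only shown to be bounded and smooth along the leaves. We also leave open whether Theorem~\ref{T:bounded} holds for all complete positive leaves of a tensor which is not semipositive.

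\section{Examples of positive leaves}\label{S:examples}

\noindent{\bf Example 1.}
Let $\Omega=\{\psi>0\}$ be a bounded domain in $\C^n$, where $-\psi$ is strictly plurisubharmonic near $\overline\Omega$ and $d\psi\ne0$ on $\p\Omega$. Consider the potentials $-\log\psi$ and $\psi^{-N}/N$, $N=1,2,\ldots$ For each of them the inverse metric and the standard star product extend across $\p\Omega$, and $\Omega$ is a positive leaf \cite{K3}. The potentials in \cite{K3} have the opposite sign, which amounts to replacing $\nu$ with $-\nu$.

\medskip

\noindent{\bf Example 2.}
The matrix ball $Z^\dagger Z<1$ with the potential $-\log\det(1-Z^\dagger Z)$ is a positive leaf of a K\"ahler-Poisson tensor on a Grassmannian. Its standard star product also extends smoothly \cite{K3}.

\medskip

\noindent{\bf Example 3.}
Any smooth real function $g^{11}$ on $\C$ is a K\"ahler-Poisson tensor. For $g^{11}=1-|z|^2$ the unit disc is a positive leaf which is incomplete and has unbounded curvature. By the formula for $C_3$ quoted in \cite{K3}, the operator $C_3(f,h)$ is smooth up to a nonzero multiple of
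\[
 \frac{|z|^4}{1-|z|^2}\,\bp f\,\p h .
\]
Thus the standard star product need not even have bounded coefficients on a positive leaf. Theorem~\ref{T:main} applies to this leaf nevertheless.

\medskip

\noindent{\bf Example 4.}
Let $V$ be a holomorphic vector field and $F\ge0$ a smooth function. Then $g^{lk}=F\,\overline{V^l}\,V^k$ is a semipositive K\"ahler-Poisson tensor. Its leaves are points and open pieces of complex orbits of $V$, and they need not be locally closed.

\section{Domains which occur as positive leaves}

We begin with a standard description of the coefficients of the standard star product (cf.\ \cite{K1}).

\begin{lemma}\label{L:coeff}
In a chart of a pseudo-K\"ahler manifold with potential $\Phi$, set $A_r=C_r(h,\cdot)$. Then for $r\ge1$
\begin{equation}\label{E:rec}
 [A_r,\bp_l\Phi]=[\bp_l,A_{r-1}].
\end{equation}
The operator $A_r$ has order at most $r$. Its coefficients are linear combinations of derivatives of $h$, with factors which are universal polynomials in $g^{lk}$ and the derivatives of $g_{kl}$. These polynomials are homogeneous of degree $-r$ under constant rescalings of $g_{kl}$.
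\end{lemma}
\begin{proof}
Left multiplication by $h$ commutes with right multiplication by $\bp_l\Phi$, which gives \eqref{E:rec}. We have $A_0=h$ and $A_r1=0$ for $r\ge1$. If $A_r$ has order $j\ge1$ and principal symbol $\varsigma(\xi)$, the left side of \eqref{E:rec} has the symbol $g_{kl}\,\p\varsigma/\p\xi_k$ in order $j-1$. This symbol determines $\varsigma$. Hence \eqref{E:rec} can be solved for the coefficients of $A_r$ from the highest order down, and the assertions follow by induction on $r$.
\end{proof}

\begin{theorem}\label{T:levi}
Let $\Omega$ be a connected open subset of a complex manifold $M$.
\begin{enumerate}
\item[(a)] If $\Omega$ is a positive leaf of a K\"ahler-Poisson tensor on $M$, then $\Omega$ is locally pseudoconvex.
\item[(b)] If $\Omega$ is Stein, there is a semipositive K\"ahler-Poisson tensor on $M$ which is positive definite on $\Omega$, vanishes outside $\Omega$, and whose standard star product extends smoothly from $\Omega$ to $M$. The K\"ahler form on $\Omega$ has a global potential.
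\end{enumerate}
In particular, a domain in a Stein manifold is a positive leaf of some K\"ahler-Poisson tensor if and only if it is Stein.
\end{theorem}
\begin{proof}
(a) We use the following criterion \cite[Theorem 4.1.25]{H}. If an open subset of $\C^n$ is not pseudoconvex, there are a boundary point $z_0$ and a real quadratic polynomial $\varphi$ with these properties: $\varphi(z_0)=0$, $d\varphi(z_0)\neq0$, the set $\{\varphi<0\}$ lies in the given subset near $z_0$, and the Levi form of $\varphi$ is negative on a vector $v$ with $\p\varphi(z_0)v=0$.

Suppose that the intersection of $\Omega$ with a coordinate ball is not pseudoconvex, and choose $z_0,\varphi,v$ for it. Since the ball is pseudoconvex, $z_0$ lies inside the ball and on $\p\Omega$. Choose $w$ so that the disc $\gamma(\zeta)=z_0+\zeta v+\zeta^2w$ satisfies
\[
 \varphi(\gamma(\zeta))=-c|\zeta|^2+O(|\zeta|^3),\qquad c>0.
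\]
Set $\gamma_\delta=\gamma+\delta e$, where $d\varphi(z_0)e<0$. On a small closed disc $D$ we have $\gamma_\delta(D)\subset\Omega$ for $0<\delta\le\delta_0$. The circles $\gamma_\delta(\p D)$, $0\le\delta\le\delta_0$, form a compact subset of $\Omega$. By Stokes' theorem, the areas $\int_D\gamma_\delta^*\omega$ are bounded.

The leaf $S_0$ through $z_0$ is disjoint from $\Omega$. So $\varphi|_{S_0}$ has a local minimum at $z_0$, and its Levi form there is nonnegative. Therefore $v\notin T_{z_0}S_0$. Take a constant $(1,0)$-covector $\xi$ which vanishes on $T_{z_0}S_0$ and satisfies $\xi(v)=1$. The function $F=g^{lk}\xi_k\bar\xi_l$ vanishes at $z_0$ and is nonnegative on $\{\varphi\le0\}$ near $z_0$. Hence $dF(z_0)$ is a multiple of $d\varphi(z_0)$, and $F(\gamma_\delta(\zeta))\le C(\delta+|\zeta|^2)$. For small $\zeta$, the length of $\gamma_\delta'$ in the metric of $\Omega$ thus satisfies
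\[
 |\gamma_\delta'(\zeta)|^2\ge\frac{|\xi(\gamma_\delta'(\zeta))|^2}{F(\gamma_\delta(\zeta))}\ge\frac{c'}{\delta+|\zeta|^2}.
\]
The areas tend to infinity as $\delta\to0$, a contradiction.

(b) Let $\rho\ge0$ be a smooth strictly plurisubharmonic exhaustion of $\Omega$. Fix a locally finite cover of $M$ by closed coordinate balls. Choose a nondecreasing function $B(t)\ge\max(1,t)$ which bounds, on $\{\rho\le t\}$ and in these coordinates, the derivatives of $\rho$ of order at most $t$ and the inverse of the matrix $\p_k\bp_l\rho$.

Convolve $1/B(t+1)$ with a nonnegative bump function of integral one supported in $[-1,1]$. The result is a positive nonincreasing function $\mu\le1/B$, all of whose derivatives are bounded. So $\lambda=1/\mu$ satisfies
\[
 \lambda\ge B,\qquad \lambda'\ge0,\qquad |\lambda^{(j)}|\le C_j\lambda^{j+1}.
\]
Take the potential $\Phi=\chi(\rho)$ with $\chi'=e^\lambda$. Its metric is
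\[
 g_{kl}=e^{\lambda(\rho)}\gamma_{kl},\qquad
 \gamma_{kl}=\p_k\bp_l\rho+\lambda'(\rho)\,\p_k\rho\,\bp_l\rho .
\]
Near $\p\Omega$, every derivative of $\lambda(\rho)$, of $\gamma_{kl}$, and of its inverse is bounded by a constant times a power of $\lambda(\rho)$. By Lemma~\ref{L:coeff}, every derivative of every coefficient of $C_r$ is $O(\lambda(\rho)^je^{-r\lambda(\rho)})$ for some $j$. For $r\ge1$ it therefore tends to zero at $\p\Omega$.

A smooth function on $\Omega$ all of whose derivatives tend to zero at $\p\Omega$ extends by zero to a smooth function. This follows from the mean value theorem, applied to a segment up to the first point where it leaves $\Omega$. Thus the operators $C_r$, $r\ge1$, extend smoothly by zero. Associativity and the Jacobi identity hold on $\Omega$, and they hold trivially at the other points.

The last assertion follows from the theorem of Docquier and Grauert that a locally pseudoconvex domain in a Stein manifold is Stein \cite{DG}.
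\end{proof}

\section{A complete K\"ahler metric on a positive leaf}\label{S:complete}

From now on we fix a K\"ahler-Poisson manifold $M$, a compact set $K\subset M$, an auxiliary Hermitian metric $|\cdot|_0$ on $M$, and a finite cover of $K$ by relatively compact charts. In this section and the next, constants $C$ depend only on these data.

Let $S\subset K$ be a positive leaf of complex dimension $d\ge1$, and denote its metric by $|\cdot|$. At a point of $S$ choose an orthonormal basis $e_1,\ldots,e_d$ of $T^{1,0}S$ which is orthogonal for $|\cdot|_0$. The numbers $\e_j=|e_j|_0^2$ are the nonzero eigenvalues of $g^{lk}$ relative to $|\cdot|_0$. We order them so that
\[
 C\ge\e_1\ge\ldots\ge\e_d>0 .
\]
In particular $|v|_0\le C|v|$ on $TS$. Set
\[
 u=\log\left(\e_1^{-1}+\ldots+\e_d^{-1}\right).
\]

\begin{lemma}\label{L:psh}
The function $u$ is smooth on $S$ and $i\p\bp u\ge-C\omega$.
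\end{lemma}
\begin{proof}
Denote by $R(v,w)=\langle\Theta(v,\bar v)w,w\rangle$ the Chern curvature of $T^{1,0}S$ with the metric $|\cdot|$. It is symmetric in $v$ and $w$, because the metric is K\"ahler.

Let $\xi$ be a $(1,0)$-form with constant coefficients in a chart of $M$. The square of the norm of its restriction to $S$ is $g^{lk}\xi_k\bar\xi_l$, which is a smooth function on the chart. Taking its complex Hessian along $w\in T^{1,0}S$, we get
\begin{equation}\label{E:hess}
 |\nabla_w\xi|^2+R(w,\xi^\sharp)\le C|w|_0^2\,|\xi|_0^2 .
\end{equation}
Here $\nabla$ is the Chern connection of $S$, and $\xi^\sharp\in T^{1,0}S$ is defined by $\xi|_S=\langle\cdot,\xi^\sharp\rangle$. We draw two conclusions from \eqref{E:hess} at a fixed point of $S$.

Given $v\in T^{1,0}S$, we can choose $\xi$ with $\xi^\sharp=v$ and $|\xi|_0^2\le|v|^2/\e_d$. Hence
\begin{equation}\label{E:R}
 R(v,e_j)=R(e_j,v)\le C\,\frac{\e_j}{\e_d}\,|v|^2 .
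\end{equation}

Next let $\xi$ vanish on $TS$ at the given point. Then $|\nabla_w\xi|\le C|w|_0|\xi|_0$. Moreover, $(\nabla_w\xi)(v)$ is the value of $\xi$ on the second fundamental form of $S$ taken with respect to the flat connection of the chart. This form is symmetric in $v$ and $w$. It differs by $O(|v|_0|w|_0)$ from the second fundamental form $\beta$ of the subbundle $T^{1,0}S\subset T^{1,0}M|_S$ with respect to $|\cdot|_0$. So $|\beta(v,w)|_0\le C|v|\,|w|_0$. By the Gauss equation, the curvature $R_0$ of $T^{1,0}S$ with the metric $|\cdot|_0$ satisfies
\begin{equation}\label{E:R0}
 R_0(v,w)\ge-C|v|^2|w|_0^2 .
\end{equation}

Regard the identity map as a holomorphic section $I$ of the bundle of homomorphisms from $(T^{1,0}S,|\cdot|_0)$ to $(T^{1,0}S,|\cdot|)$. Then $|I|^2=e^u$, so $u$ is smooth. The inequality $\p\bp\log|I|^2\ge-\langle\Theta I,I\rangle/|I|^2$, valid for any nonvanishing holomorphic section, gives
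\[
 \p\bp u(v,\bar v)\ge-e^{-u}\sum_j\e_j^{-1}\Bigl(R(v,e_j)-R_0\bigl(v,\e_j^{-1/2}e_j\bigr)\Bigr).
\]
By \eqref{E:R} and \eqref{E:R0}, the sum is at most $C(d\,\e_d^{-1}+e^u)|v|^2$. Since $\e_d^{-1}\le e^u$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:paths}
\textup{(a)} A path in $S$ of finite length on which $u$ is bounded converges in $S$.

\textup{(b)} A vector $X=g^{lk}\eta_l\,\p_k$ at a point of $S$ satisfies $|X|+|Xu|\le C|\eta|_0$.
\end{lemma}
\begin{proof}
(a) The path has finite length for $|\cdot|_0$, so it converges to a point $z_0\in K$. Since $\e_d$ stays away from zero, the Poisson tensor $\pi$ has real rank exactly $2d$ at $z_0$. By the splitting theorem \cite{W}, there are real coordinates $(x,y)$ centered at $z_0$ in which $\pi=\pi_0+\pi'(y)$. Here $\pi_0$ is constant and nondegenerate in the $2d$ variables $x$, the tensor $\pi'$ involves only the variables $y$, and $\pi'(0)=0$.

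On the tail of the path the rank is $2d$, so $\pi'(y)=0$ and the leaf is tangent to the $x$-directions. Thus $y$ is constant on the tail, and hence zero. The set $\{y=0\}$ is therefore an open piece of $S$, and the path converges in it.

(b) The bound for $|X|$ is clear. Extend $\eta$ with constant coefficients. The real and imaginary parts of $X$ are then Hamiltonian vector fields of linear functions. Their flows preserve $\pi$, and in a short time $t$ they distort $|\cdot|_0$ by a factor $1+O(t|\eta|_0)$. Up to a fixed factor, the $\e_j$ are the nonzero singular values of $\pi$ relative to $|\cdot|_0$. So each of them changes by a factor $1+O(t|\eta|_0)$.
\end{proof}

Add a constant to $u$ so that $u\ge2$. By Lemma~\ref{L:psh},
\[
 (C+1)\,\omega+i\p\bp(u-\log u)\ \ge\ \omega+i\,\p\log u\wedge\bp\log u .
\]
A path of finite length for the K\"ahler form on the left satisfies the hypotheses of Lemma~\ref{L:paths}(a). We have proved the following theorem.

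\begin{theorem}\label{T:complete}
Every positive leaf with compact closure, and every covering of such a leaf, admits a complete K\"ahler metric.
\end{theorem}

\section{Toeplitz operators on a positive leaf}\label{S:toeplitz}

We call $S$ \emph{prequantizable} if some covering $\tilde S$ carries a holomorphic Hermitian line bundle $L$ whose local weights $e^{-\Phi}$ satisfy $i\p\bp\Phi=\omega$. This holds on the universal covering if the periods of $\omega$ on spheres lie in $2\pi\Z$. We fix $\tilde S$ and $L$.

For $m\ge1$ consider $(d,0)$-forms on $\tilde S$ with values in $L^m$. We identify a form $\sigma$ with its local coefficient, so that $\|\sigma\|^2$ is the integral of $|\sigma|^2e^{-m\Phi}$ against coordinate Lebesgue measure. Let $\HH_m$ be the space of holomorphic square-integrable forms, and let $\Pi$ be the orthogonal projection onto it. For a bounded function $f$ on $S$, the Toeplitz operator on $\HH_m$ is
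\[
 T_m(f)s=\Pi(fs).
\]
For a leaf consisting of one point, we take $\HH_m=\C$ and let $T_m(f)$ be the value of $f$.

We use the following case of Demailly's theorem \cite[Th\'eor\`eme 4.1]{D}. Suppose that $\tilde S$ admits some complete K\"ahler metric, possibly different from $\omega$. Then every $\bp$-closed square-integrable $(d,1)$-form $\alpha$ with values in $L^m$ equals $\bp\sigma$ for some $\sigma$ with $\|\sigma\|^2\le m^{-1}\|\alpha\|^2$, the norms being taken with respect to $\omega$. By Theorem~\ref{T:complete}, we conclude that
\begin{equation}\label{E:dem}
 \|(1-\Pi)\sigma\|^2\le m^{-1}\|\bp\sigma\|^2
\end{equation}
whenever $\sigma$ and $\bp\sigma$ are square-integrable.

We also need an estimate in the opposite direction. For a $(1,0)$-vector field $W$ on $\tilde S$ and $s\in\HH_m$, set in local coordinates on $\tilde S$
\[
 \delta_Ws=e^{m\Phi}\p_a\bigl(e^{-m\Phi}W^as\bigr),\qquad
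 \tau(W)=\bp_bW^a\;\overline{\bp_aW^b}.
\]
Both expressions are globally defined. The real function $\tau(W)$ is the trace of the composition of the bundle map $\bp W:T^{0,1}\to T^{1,0}$ with its conjugate. In particular, it involves no metric.

\begin{lemma}\label{L:delta}
If $W$ has compact support and $\sigma$ is smooth, then
\[
 \langle\sigma,\delta_Ws\rangle=-\langle\overline W\sigma,s\rangle,\qquad
 \|\delta_Ws\|^2=\bigl\langle(m|W|^2+\tau(W))s,s\bigr\rangle .
\]
In particular, $\delta_Ws$ is orthogonal to $\HH_m$.
\end{lemma}
\begin{proof}
The first formula is an integration by parts. Apply it to $\sigma=\delta_Ws$. Since $s$ is holomorphic,
\[
 \overline W\delta_Ws=\overline{W^b}\,e^{m\Phi}\p_a\bigl(e^{-m\Phi}(\bp_bW^a)s\bigr)-m|W|^2s .
\]
A second integration by parts moves $\p_a$ onto $\overline{W^b}$ and produces $\tau(W)$.
\end{proof}

Let $\|f\|_2$ denote the maximum over $K$ of the derivatives of $f$ of order at most two in the fixed charts.

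\begin{theorem}\label{T:main}
Let $K$ be a compact subset of a K\"ahler-Poisson manifold $M$. There is a constant $C$ such that, for every prequantizable positive leaf $S\subset K$, all $f,h\in C^\infty(M)$, and all $m\ge1$,
\begin{equation}\label{E:main}
 \Bigl\|T_m(f)T_m(h)-T_m(fh)+\frac1mT_m\bigl(C_1(h,f)\bigr)\Bigr\|\le\frac C{m^2}\|f\|_2\|h\|_2 .
\end{equation}
Consequently,
\[
 \bigl\|m\,[T_m(f),T_m(h)]-i\,T_m(\{f,h\})\bigr\|\le\frac{2C}m\|f\|_2\|h\|_2 .
\]
Moreover, $\lim_{m\to\infty}\|T_m(f)\|=\sup_S|f|$.
\end{theorem}
\begin{proof}
By \eqref{E:dem}, the Hermitian form
\[
 Q(\sigma,\sigma')=m^{-1}\langle\bp\sigma,\bp\sigma'\rangle-\langle(1-\Pi)\sigma,(1-\Pi)\sigma'\rangle
\]
is positive semidefinite. For $s,s'\in\HH_m$, the number $Q(hs,\bar fs')$ is the matrix element between $s$ and $s'$ of the operator in \eqref{E:main}. By the Cauchy-Schwarz inequality it suffices to prove that
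\begin{equation}\label{E:Q}
 Q(hs,hs)\le Cm^{-2}\|h\|_2^2\,\|s\|^2 .
\end{equation}

The vector field $V=g^{lk}\,\bp_lh\,\p_k$ is smooth on $M$ and tangent to $S$. On $S$ it satisfies $\overline Vh=|V|^2=|\bp h|^2$. The map $\bp V$ on $S$ is the restriction of the corresponding map on $M$, whose norm with respect to $|\cdot|_0$ is at most $C\|h\|_2$. Hence
\begin{equation}\label{E:tau}
 |\tau(V)|\le C\|h\|_2^2 .
\end{equation}
Consider also the vector field $V'=\overline{V^q}\,(\bp_qV^k)\,\p_k$. By the Jacobi identity \eqref{E:jacobi},
\[
 V'=g^{qk}\eta_q\,\p_k,\qquad \eta_q=\p_p\bar h\;\bp_q\bigl(g^{lp}\,\bp_lh\bigr).
\]
Thus Lemma~\ref{L:paths}(b) applies to both $V$ and $V'$.

By Lemma~\ref{L:paths}(a), the Riemannian metric $|\cdot|^2+du^2$ on $\tilde S$ is complete. Choose compactly supported functions $0\le\chi_j\le1$ which tend to $1$ and whose gradients in this metric tend to zero uniformly. Then $V\chi_j$ and $V'\chi_j$ tend to zero uniformly. Therefore
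\[
 \tau(\chi_jV)=\chi_j^2\,\tau(V)+2\chi_j\operatorname{Re}(V'\chi_j)+|V\chi_j|^2
\]
converges boundedly to $\tau(V)$. Lemma~\ref{L:delta} with $W=\chi_jV$ gives
\begin{align*}
 0&\le\bigl\|(1-\Pi)(hs)+m^{-1}\delta_Ws\bigr\|^2\\
 &=\|(1-\Pi)(hs)\|^2-m^{-1}\bigl\langle(2\chi_j-\chi_j^2)|V|^2s,s\bigr\rangle+m^{-2}\langle\tau(W)s,s\rangle .
\end{align*}
In the limit, $Q(hs,hs)\le m^{-2}\langle\tau(V)s,s\rangle$. Together with \eqref{E:tau} this proves \eqref{E:Q}, and hence \eqref{E:main}. The commutator estimate follows by antisymmetrization.

Clearly $\|T_m(f)\|\le\sup_S|f|$. At a point $z_0\in\tilde S$, choose coordinates $w$ and a frame of $L$ with $\Phi=|w|^2+O(|w|^3)$. Let $\sigma$ be the form whose coefficient is a fixed cutoff function with small support, equal to $1$ near $w=0$. Then $\|\sigma\|^2$ is of order $m^{-d}$, and $\|\bp\sigma\|$ is exponentially small in $m$. By \eqref{E:dem}, $s=\Pi\sigma$ is exponentially close to $\sigma$. Hence $\langle T_m(f)s,s\rangle/\|s\|^2\to f(z_0)$, which proves the last assertion.
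\end{proof}

\section{Leaves of a semipositive K\"ahler-Poisson tensor}

We say that a family of positive leaves has \emph{uniformly bounded geometry} if every point of every leaf is the center of a holomorphic coordinate ball in that leaf with the following properties. The radius of the ball, a positive lower bound for the metric tensor, and a bound for each of its derivatives are independent of the point and of the leaf. Such leaves are complete, and all covariant derivatives of their curvature are uniformly bounded.

\begin{lemma}\label{L:rescale}
Consider a semipositive K\"ahler-Poisson tensor on the unit ball of $\C^n$ whose derivatives of order $j$ are bounded by $c_j$ for all $j\ge0$. The leaf through the origin has a holomorphic coordinate ball centered at the origin whose radius and bounds depend only on $n$ and the sequence $(c_j)$.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded with all derivatives, in terms of $n$ and $(c_j)$, on a ball whose radius is controlled by the same data. We use real coordinates. Let $\pi$ be the matrix of the Poisson tensor and $J$ the matrix of the complex structure. With a suitable choice of sign, $G=J\pi$ is symmetric and positive semidefinite, and $\pi=-JG$.

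Suppose that we have coordinates $(x,y)$, centered at the origin, in which
\[
 \pi=\begin{pmatrix}\pi_0&0\\0&\pi'(y)\end{pmatrix},\qquad
 J=\begin{pmatrix}J_{11}&J_{12}\\J_{21}&J_{22}\end{pmatrix},
\]
where $\pi_0$ is the standard symplectic matrix and $\pi'$ and $J$ are bounded. Initially this holds with no variables $x$. We will show that if $\pi'(0)\ne0$, then it also holds with two more variables $x$.

Let $\e>0$ be the largest absolute value of an entry of $\pi'(0)$. We have $G_{12}=J_{12}\pi'$, $G_{21}=J_{21}\pi_0$, and $G_{22}=J_{22}\pi'$. The symmetry of $G$ and the relation $\pi=-JG$ give
\begin{equation}\label{E:blocks}
 J_{21}=-\pi'J_{12}^{\,t}\,\pi_0^{-1},\qquad
 \pi'=-J_{21}J_{12}\pi'-J_{22}G_{22}.
\end{equation}
A bounded nonnegative function $F$ satisfies $|dF(0)|\le C\sqrt{F(0)}$. Apply this to the values of the quadratic form $G_{22}$ on constant covectors. Since $G_{22}(0)=O(\e)$, polarization gives $dG_{22}(0)=O(\sqrt\e)$. The term $J_{21}J_{12}\pi'$ is quadratic in $\pi'$ with bounded coefficients, so its differential at the origin is $O(\e)$. The second relation in \eqref{E:blocks} now yields
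\[
 d\pi'(0)=O(\sqrt\e).
\]

Substitute $y=\sqrt\e\,\tilde y$. The new block
\[
 \tilde\pi'(\tilde y)=\e^{-1}\pi'(\sqrt\e\,\tilde y)
\]
is bounded, because its value and first derivatives at the origin are $O(1)$ and its derivatives of order $j\ge2$ are $O(\e^{j/2-1})$. The blocks $J_{11}$ and $J_{22}$ remain bounded, and $J_{12}$ becomes $\tilde J_{12}=\sqrt\e\,J_{12}$. By \eqref{E:blocks}, the last block becomes
\[
 \e^{-1/2}J_{21}=-\tilde\pi'\tilde J_{12}^{\,t}\,\pi_0^{-1},
\]
which is bounded as well.

One entry of $\tilde\pi'(0)$, say $\{\tilde y_1,\tilde y_2\}(0)$, now has absolute value $1$. We perform one step of the proof of the splitting theorem \cite{W} in the variables $\tilde y$. Put $q=\tilde y_1$, and let $p$ be the time along the Hamiltonian flow of $q$, measured from the hypersurface $\tilde y_2=0$. The Hamiltonian flows of $p$ and $q$ commute. Extend the remaining coordinates from $\{p=q=0\}$ so that they are constant along both flows. This construction uses only flows of bounded vector fields and the inverse function theorem for maps with Jacobian bounded away from zero. So the change of coordinates and its inverse are bounded. Adding $p$ and $q$ to the variables $x$ completes the step.

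After at most $n$ steps, either $\pi'(0)=0$ or no variables $y$ remain. Then $\{y=0\}$ is an open piece of the leaf. In the coordinates $x$, its symplectic form is standard and its complex structure $J_{11}(x,0)$ is bounded. Hence its metric and the inverse metric are bounded.

Finally we use the Newlander-Nirenberg theorem with estimates (see \cite{NW}, \cite{St}). It states that a bounded integrable almost complex structure on a ball has holomorphic coordinates on a controlled smaller ball, the coordinate change and its inverse being bounded. This gives the required chart.
\end{proof}

Applying the lemma in the fixed charts of $M$, we obtain the following theorem.

\begin{theorem}\label{T:bounded}
If a K\"ahler-Poisson tensor is semipositive in a neighborhood of a compact set $K$, then the leaves contained in $K$ have uniformly bounded geometry.
\end{theorem}

The leaves of Examples 1 and 2 also have bounded geometry, although their tensors are not semipositive. In Example 2 this follows from homogeneity. In Example 1 the metric with potential $\varphi=-\log\psi$ has bounded geometry, and the derivatives of $\varphi$ of positive order are bounded in the corresponding coordinate balls (see \cite{CY}). The metric with potential $\psi^{-N}/N$ is
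\[
 \psi^{-N}\bigl(\p_k\bp_l\varphi+N\,\p_k\varphi\,\bp_l\varphi\bigr).
\]
In those balls its inverse is positive and bounded with all derivatives, so Lemma~\ref{L:rescale} applies.

\section{Star products as asymptotic expansions of Toeplitz products}

\begin{theorem}\label{T:all}
Consider a family of prequantizable positive leaves in a compact set $K\subset M$ which has uniformly bounded geometry. Let $C_r$ be the operators of the standard star product on these leaves, and let $f,h\in C^\infty(M)$. Then each function $C_r(h,f)$ is uniformly bounded on the leaves. For every $N$,
\[
 \Bigl\|T_m(f)T_m(h)-\sum_{r<N}(-m)^{-r}\,T_m\bigl(C_r(h,f)\bigr)\Bigr\|=O(m^{-N})
\]
uniformly over the family.
\end{theorem}
\begin{proof}
We work in the coordinate balls from the definition of uniformly bounded geometry, lifted to $\tilde S$. Since $|v|_0\le C|v|$, we may shrink them so that each is mapped into a chart of $M$. These maps are holomorphic and bounded. By Cauchy's estimates, on smaller balls all derivatives of $f$ and $h$ are uniformly bounded. By Lemma~\ref{L:coeff}, so are the derivatives of the coefficients of $A_r=C_r(h,\cdot)$. This proves the first assertion.

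In each ball, with coordinates $w$, choose a potential $\Phi=O(|w|^2)$ with uniformly bounded derivatives, and a frame of $L$ with weight $e^{-\Phi}$. Let $D$ be a differential operator which contains only holomorphic derivatives, and let $D^t$ be its transpose with respect to Lebesgue measure. For $s\in\HH_m$ set
\[
 D^\dagger s=e^{m\Phi}D^t\bigl(e^{-m\Phi}s\bigr).
\]
Suppose that $D$ has order at most $j$ and that its coefficients are bounded with their derivatives. At $w=0$, a derivative of $e^{-m\Phi}$ of order $k$ is $O(m^{k/2})$. Cauchy's estimates on a ball of radius $c/\sqrt m$, where $e^{-m\Phi}$ is comparable to $1$, give
\begin{equation}\label{E:cauchy}
 |D^\dagger s(0)|^2\le Cm^{j+d}\int_{|w|<c/\sqrt m}|s|^2e^{-m\Phi}.
\end{equation}

Fix $j\ge1$, put $\nu=-1/m$, and let
\[
 A=A_0+\nu A_1+\ldots+\nu^jA_j,\qquad \sigma=A^\dagger s .
\]
The operator $A$ is globally defined and commutes with antiholomorphic functions. Hence, for holomorphic $s'$ and compactly supported $F$,
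\begin{equation}\label{E:transp}
 \langle F\sigma,s'\rangle=\langle(AF)s,s'\rangle .
\end{equation}
This identity shows that $\sigma$ is a globally defined form.

By \eqref{E:rec}, we have $[A,\bp_b\Phi+\nu\bp_b]=\nu^{j+1}[A_j,\bp_b]$. The transpose of $\bp_b\Phi+\nu\bp_b$ is $m^{-1}e^{-m\Phi}\circ\bp_b\circ e^{m\Phi}$, which annihilates $e^{-m\Phi}s$. Therefore
\[
 \bp_b\sigma=m\,\nu^{j+1}\,[A_j,\bp_b]^\dagger s .
\]
The operator $[A_j,\bp_b]$ has order at most $j$ and contains only holomorphic derivatives. Apply \eqref{E:cauchy} in the ball centered at each point, and integrate over $\tilde S$. Since metric balls of radius $O(m^{-1/2})$ have volume $O(m^{-d})$, we obtain
\[
 \|\sigma\|\le C\|s\|,\qquad \|\bp\sigma\|\le Cm^{-j/2}\|s\| .
\]
By \eqref{E:dem},
\begin{equation}\label{E:almost}
 \|(1-\Pi)\sigma\|\le Cm^{-(j+1)/2}\|s\| .
\end{equation}

Bounded geometry provides an exhausting sequence of cutoff functions with uniformly bounded derivatives. By dominated convergence, \eqref{E:transp} therefore holds for $s'\in\HH_m$ and every $F$ with bounded derivatives. For $F=1$ we have $AF=h$, so $\Pi\sigma=T_m(h)s$. For $F=f$, using \eqref{E:almost}, we get
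\[
 \langle T_m(f)T_m(h)s,s'\rangle=\langle f\,\Pi\sigma,s'\rangle
 =\langle T_m(Af)s,s'\rangle+O\bigl(m^{-(j+1)/2}\bigr)\|s\|\,\|s'\| .
\]
Take $j=2N$. The terms of $Af$ with $r\ge N$ contribute $O(m^{-N})$, and the theorem follows.
\end{proof}

Let $M$ be a compact manifold with a semipositive K\"ahler-Poisson tensor whose leaves are prequantizable. The direct sum of the Toeplitz operators over all leaves is a unital positive map $T_m$ defined on $C(M)$. By Theorems~\ref{T:main}, \ref{T:bounded}, and \ref{T:all}, it satisfies $\|T_m(f)\|\to\max_M|f|$, and products of its values on smooth functions are given to all orders by the standard star products of the leaves.

Theorem~\ref{T:all} also applies to Examples 1 and 2, and to every relatively compact Stein domain with the tensor of Theorem~\ref{T:levi}(b). In these cases the star product which admits a smooth extension is the asymptotic expansion, in operator norm, of the product of Toeplitz operators whose symbols are smooth up to the boundary.

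\end{document}
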